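\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Sing}{Sing}

\title[Dynamical approximation in several variables]{Dynamical Diophantine Approximation in Several Variables in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

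\begin{abstract}
Let $\Phi=(\phi_1,\dots,\phi_N)$ act coordinatewise on $(\PP^1)^N$ over a function field of characteristic $p$. Assume that each $\phi_i$ is non-isotrivial, has non-zero Kodaira--Spencer class, and has a suitable wandering critical point; for large $p$, the last condition says only that $\phi_i$ is not post-critically finite. We prove that a non-trivial algebraic differential equation has only finitely many solutions in a Zariski dense orbit of $\Phi$. This gives the dynamical Mordell--Lang conjecture for $\Phi$ and subvarieties of any dimension. It also gives the estimates for local heights, greatest common divisors and square-free parts along orbits which Vojta's conjecture predicts in characteristic zero, although that conjecture is false in characteristic $p$. In particular, Silverman's limit theorem holds for these maps in any number of variables.
\end{abstract}

\maketitle

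\section{Introduction}
A basic question in diophantine approximation is how closely the rational points of a given height can approach a fixed target. Silverman \cite{SilvInt} used Roth's theorem to show that points in an orbit are very poor approximations. To state his result, call a point \emph{wandering} for a rational map $\phi$ if its forward orbit is infinite, \emph{exceptional} if its backward orbit is finite, and \emph{post-critical} if it equals $\phi^n(c)$ for a critical point $c$ and some $n\geq1$.

\begin{theorem}[Silverman]\label{thm:silv}
Suppose that $\phi\in\mathbb{Q}(z)$ has degree at least two, that $0$ and $\infty$ are not exceptional, and that $a\in\mathbb{Q}$ is wandering. If $\phi^n(a)=f_n/g_n$ in lowest terms, then $\log|f_n|/\log|g_n|\to1$.
\end{theorem}

In several variables the target is a subvariety, and there is more to ask. How often does the orbit meet the target? This is the dynamical Mordell--Lang problem \cite{BGT}. How close does it come at one place? This is the dynamical Lang--Siegel problem. If the target has codimension two, how close does it come at all places together? This is the dynamical gcd problem. Over number fields, Yasufuku \cite{Yasufuku}, Huang \cite{Huang} and Matsuzawa \cite{Mat1,Mat2} derived answers to the last two questions from Vojta's conjecture, proofs of which have very recently been announced; see the introduction of \cite{Levin}.

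This route is closed in characteristic $p$, where even Roth's theorem fails. The expected answers can fail too: return sets need not be finite unions of arithmetic progressions \cite{BGT}, and $\gcd(a^n-1,b^n-1)$ can be large \cite{SilvGCD}. Ghioca, Scanlon and Xie have suggested that the Mordell--Lang statement should nevertheless hold for most dynamical systems; see \cite[\S4]{Xie}. For coordinatewise maps, Xie and Yang \cite{XieYang} proved it when the degrees of the factors are pairwise distinct. On the side of approximation, Carney, Hindes and Tucker \cite{CHT} proved the finiteness of integral points in orbits on $\PP^1$. Hindes \cite{Hindes} then showed, for non-isotrivial maps for which $0$ and $\infty$ are not post-critical, that the limit points of $\deg(f_n)/\deg(g_n)$ lie in $[1/2,2]$.

We answer all three questions for a large class of coordinatewise maps in any dimension. Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $K/k(t)$ is a finite separable extension. We write $D_0=\mathrm{id},D_1,D_2,\dots$ for the Hasse derivatives with respect to $t$. For a rational function $\phi$ over $K$, we write $\phi_t$ for its derivative with respect to $t$, the variables being held constant.

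\begin{definition}\label{def:adm}
A separable, non-isotrivial map $\phi\in K(z)$ of degree $d\geq2$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item There is no $g\in\Kb[z]$ of degree at most two such that $\phi_t=g\circ\phi-\phi'g$.
\item There is a wandering critical point $c$, which is not post-critical, such that the closed point of $\PP^1_K$ below $c$ has multiplicity prime to $p$ in the ramification divisor of $\phi^j$ for all $j\gg0$.
\end{enumerate}
\end{definition}

\begin{remark}
Condition (1) says that the Kodaira--Spencer class of $\phi$ is non-zero. If $p>4^{d-1}$, then condition (2) holds as soon as $\phi$ has a wandering critical point. Indeed, some such point $c$ is not post-critical. It is separable over $K$, and the ramification index of $\phi^j$ at $c$ is at most $2^{2d-2}<p$. One also checks directly that $z^d+b$ is admissible whenever $b\notin K^p$ and $p\nmid d(d-1)$.
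\end{remark}

From now on, $\phi_1,\dots,\phi_N$ are admissible maps of degrees $d_1,\dots,d_N$, and $\Phi=(\phi_1,\dots,\phi_N)$ acts on $X=(\PP^1)^N$. We fix $a=(a_1,\dots,a_N)\in X(K)$ and put $P_n=\Phi^n(a)$. Our main theorem says that a dense orbit escapes from every differential equation.

\begin{theorem}\label{thm:main}
Assume that the orbit of $a$ is Zariski dense in $X$. Then for every non-zero polynomial $Q\in\Kb[Y_{i,j}:1\leq i\leq N,\ j\geq0]$, there are only finitely many $n$ such that $Q$ vanishes at $Y_{i,j}=D_j(\phi_i^n(a_i))$.
\end{theorem}

Equations of order zero already give the dynamical Mordell--Lang conjecture, in the form it takes in characteristic zero.

\begin{theorem}\label{thm:DML}
For every $a\in X(K)$ and every closed subvariety $V\subseteq X$, the set $\{n:\Phi^n(a)\in V\}$ is the union of a finite set and finitely many arithmetic progressions.
\end{theorem}

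Equations of higher order give approximation results. Let $h(P)$ be the sum of the heights of the coordinates of $P\in X(K)$. For a closed subscheme $V\subset X$ and a place $v$ of $K$, let $\lambda_v(V,P)\in\mathbb{Z}_{\geq0}$ be the intersection multiplicity at $v$ of $P$ with the closure of $V$, and let $h_V=\sum_v\lambda_v(V,\cdot)$. An \emph{exceptional subvariety} of $X_{\Kb}$ is a product whose $i$th factor is either $\PP^1$ or an exceptional point of $\phi_i$. If no $\phi_i$ has an exceptional point, the only such subvariety is $X$.

\begin{theorem}\label{thm:approx}
Assume that the orbit of $a$ is Zariski dense, and let $V\subset X$ be a closed subscheme containing no exceptional subvariety. Then the following estimates hold as $n\to\infty$.
\begin{enumerate}
\item[\textup{(1)}] For every place $v$, we have $\lambda_v(V,P_n)=o(h(P_n))$.
\item[\textup{(2)}] If $V$ has codimension at least two, then $h_V(P_n)=o(h(P_n))$.
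\item[\textup{(3)}] If $V$ is a reduced hypersurface containing no hypersurface $z_i=\gamma$ with $\gamma$ post-critical for $\phi_i$, then
\[\#\{v:\lambda_v(V,P_n)=1\}=h_V(P_n)+o(h(P_n)).\]
\end{enumerate}
\end{theorem}

Parts (1) and (2) combine to give Silverman's theorem in several variables.

\begin{corollary}\label{cor:limit}
Let $K=k(t)$ and assume that the orbit of $a$ is Zariski dense. Let $R\in K(z_1,\dots,z_N)$ be a non-constant function whose zero and polar divisors contain no exceptional subvariety. Write $R(P_n)=f_n/g_n$ with $f_n,g_n\in k[t]$ coprime. Then
\[\deg(f_n)\sim\deg(g_n)\sim\sum_{i=1}^N\deg_{z_i}(R)\,\hat{h}_{\phi_i}(a_i)\,d_i^n.\]
\end{corollary}

\begin{remark}
For example, suppose that $\phi_1,\phi_2\in k[t][z]$ have degree $d$ and that $(a_1,a_2)\in k[t]^2$ has dense orbit. If $b_1,b_2\in k[t]$ are not exceptional, then
\[\deg\gcd\big(\phi_1^n(a_1)-b_1,\ \phi_2^n(a_2)-b_2\big)=o(d^n).\]
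Part (3) is of interest even for $N=1$, where it stands in for the $abc$ inequality used in \cite{GNT}. For $\phi=z^2+t$ and any odd $p$, it says that $\phi^n(0)\in\mathbb{F}_p[t]$ has $(1-o(1))2^{n-1}$ simple roots.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} needs hypotheses such as those of Definition \ref{def:adm}. An orbit inside $K^p$ satisfies $D_1x=0$, and $D_1x/x$ takes finitely many values on an orbit of $z^d$. The applications may well hold more generally. We do not treat general endomorphisms of $\PP^N$, and for $N=1$ we do not cover every non-isotrivial map considered in \cite{Hindes}.
\end{remark}

\begin{remark}
Here is the idea of the proof. Write $x=P_n$ and $y=P_{n-m}$, with $m$ large and fixed. The derivatives of $y$ up to a given order have height $O(h(y))$, which is tiny compared with $h(x)$. A differential equation for $x$ pulls back to an equation for $y$, and when we solve it for a highest derivative we must divide by $(\phi_i^m)'$. The many resulting poles force the derivatives of $y$ to have height comparable to $h(x)$, a contradiction. The main difficulty is to produce these poles in all $N$ directions at once.

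The overall strategy is modeled on the use of jets for abelian varieties, as in \cite{Buium,NWY,Yamanoi}; see \cite{Gao} for gcd and $abc$ inequalities on abelian varieties over complex function fields. Riccati equations were ruled out in backward orbits by Hindes and Jones \cite{HindesJones}. Further debts are noted where they occur.
\end{remark}

The argument has four steps. Section \ref{sec:jets} shows that the jets along a critical orbit satisfy no algebraic equation. Section \ref{sec:degree} uses this to count the poles just described. Section \ref{sec:orbits} turns the count into a height inequality and proves Theorems \ref{thm:main} and \ref{thm:DML}. Section \ref{sec:int} constructs auxiliary differential polynomials and proves Theorem \ref{thm:approx} and Corollary \ref{cor:limit}.

\section{Jets and Critical Orbits}\label{sec:jets}
We begin with notation. The map $\tau(x)=\sum_jD_j(x)u^j$ is the $k$-algebra homomorphism $K\to K[[u]]$ with $\tau(t)=t+u$ and $\tau(x)\equiv x \bmod u$. We have $D_iD_j=\binom{i+j}{i}D_{i+j}$ and $\ker D_1=K^p$.

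A \emph{jet} of order $s$ is a tuple $x=(x_0,\dots,x_s)$ in an extension field of $\Kb$. We write $x_{<l}=(x_0,\dots,x_{l-1})$. For $\psi\in K(z)$, let $\psi^\tau$ be obtained by applying $\tau$ to the coefficients. If $\psi(x_0)\neq\infty$, let $F_\psi(x)$ be the jet formed by the coefficients of $\psi^\tau(\sum x_ju^j)$ modulo $u^{s+1}$. Then $F_{\psi\circ\chi}=F_\psi\circ F_\chi$, and $F_\psi$ sends $(D_jb)_j$ to $(D_j\psi(b))_j$ for $b\in K$. Moreover
\begin{equation}\label{eq:jet}
F_\psi(x)_0=\psi(x_0),\qquad F_\psi(x)_l=\psi'(x_0)\,x_l+B_l(x_{<l})\quad(l\geq1).
\end{equation}
Here $B_l$ is a polynomial in $x_1,\dots,x_{l-1}$ whose coefficients are rational functions of $x_0$, regular wherever $\psi$ is finite. The chain rule gives
\begin{equation}\label{eq:B}
B_1=\psi_t(x_0),\qquad \partial B_l/\partial x_{l-1}=\psi''(x_0)\,x_1+\psi'_t(x_0)\quad(l\geq2).
\end{equation}

Fix an admissible map $\phi$ of degree $d$ and a point $c$ as in Definition \ref{def:adm}. Put $c_j=\phi^j(c)$ and $F=F_\phi$. Since $\phi$ is non-isotrivial, every wandering point has positive canonical height \cite[Corollary 1.8]{Baker}. The canonical heights in the grand orbit of $c$ lie in $d^{\mathbb{Z}}\hat{h}_\phi(c)$, so some power of $t$ lies outside this grand orbit. Hence in Sections \ref{sec:jets}--\ref{sec:orbits} we may conjugate each map by an element $\sigma\in\mathrm{PGL}_2(K)$ and assume that \emph{$\infty$ is not in the grand orbit of $c$}. This is harmless: $F_\sigma$ is an automorphism of each jet space of $\PP^1$, and condition (1) says that no regular section of the first jet space is $F$-invariant.

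For a polynomial $R(X_0,\dots,X_s)$, define
\[\rho_j(R)=R\big(F^j(c,Z_1,\dots,Z_s)\big),\]
a polynomial in the indeterminates $Z_l$. For $j\geq1$ it does not involve $Z_s$, because $(\phi^j)'(c)=0$. The main result of this section is the following.

\begin{theorem}\label{thm:dense}
If $R\in\Kb[X_0,\dots,X_s]$ is non-zero, then $\rho_j(R)\neq0$ for infinitely many $j$.
\end{theorem}

To prove it, we show that $F$ preserves no differential equation. Compare Casale's classification \cite{Casale} of the complex rational maps that preserve a geometric structure. Let $A_s=\Kb(X_0)[X_1,\dots,X_s]$, and let $F^*$ be the injective endomorphism $R\mapsto R\circ F$ of $A_s$.

\begin{lemma}\label{lem:ideal}
The only ideals $\mathfrak{a}\subseteq A_s$ with $F^*\mathfrak{a}\subseteq\mathfrak{a}$ are $0$ and $A_s$.
\end{lemma}
\begin{proof}
We use induction on $s$, the case of the field $A_0$ being clear. Let $s\geq1$. We first record three facts.

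(i) \emph{Given a finite subset of $\PP^1(\Kb)$, there are an iterate $\psi$ of $\phi$ and a point $c'$ such that $c'$ and $\psi(c')$ avoid this subset, and the minimal polynomial of $c'$ over $K$ occurs in $\psi'$ with an exponent $\mu>0$ prime to $p$.} Indeed, the forward and backward orbits of $c$ are infinite. Take $c'\in\phi^{-l}(c)$ and $\psi=\phi^{l+j}$ with $l,j\gg0$, and note that $\phi^l$ is \'etale at $c'$.

(ii) \emph{If $H\in\mathrm{Frac}(A_{s-1})$ satisfies $F^*H=\alpha H+\beta$ with $\alpha\in\Kb(X_0)^\times$ and $\beta\in A_{s-1}$, then $H\in A_{s-1}$.} Indeed, the non-zero ideal $\{R\in A_{s-1}:RH\in A_{s-1}\}$ is $F^*$-invariant.

(iii) \emph{If $H\in\mathrm{Frac}(A_{s-1})$ satisfies $F^*H=(\phi')^wH$ with $w\geq1$, then $H=0$.} Otherwise (ii) applies to $H$ and $1/H$, so $H\in\Kb(X_0)$. Then $H\circ\psi=(\psi')^wH$ for all iterates $\psi$. This is impossible at a point $c'$ given by (i) for the set of zeros and poles of $H$.

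Now suppose that $\mathfrak{a}\neq0,A_s$ is invariant. By induction $\mathfrak{a}\cap A_{s-1}=0$. Hence the ideal generated by $\mathfrak{a}$ in $\mathrm{Frac}(A_{s-1})[X_s]$ has a monic generator $M$ of degree $n\geq1$. Since $M$ divides $F^*M$, formula \eqref{eq:jet} gives $F^*M=(\phi')^nM$. Thus if $T_1,\dots,T_n$ are the roots of $M$, then applying $F^*$ to the coefficients of $M$ produces the polynomial with roots $\phi'T_i+B_s$. It follows that (iii) applies to every non-leading coefficient of $\prod_{i,j}(U-T_i+T_j)$, so all the $T_i$ are equal. Therefore $M$ is a power of an irreducible polynomial $X_s^q-G$, where $q\geq1$ is a power of $p$, and
\begin{equation}\label{eq:G}
F^*G=(\phi')^qG+B_s^q.
\end{equation}
The corresponding identity holds for every iterate of $\phi$. There are three cases.

\smallskip\noindent\textbf{Case (1):} $q>1$. Then $G$ is not a $p$th power, so there is a largest $l$ with $H=\partial G/\partial X_l\neq0$. Differentiating \eqref{eq:G} with respect to $X_l$ gives $F^*H=(\phi')^{q-1}H$, contrary to (iii).

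\smallskip\noindent\textbf{Case (2):} $q=1$ and $s=1$. Then $G\circ\phi=\phi'G+\phi_t$. View $G$ as a rational vector field on $\PP^1$, with polar divisor $\Theta$. Since $\phi_t$ is a regular section of $\phi^*T_{\PP^1}$, we have $\Theta\geq\phi^*\Theta$, and so $\Theta=0$. Thus $G$ is a polynomial of degree at most two, contrary to admissibility.

\smallskip\noindent\textbf{Case (3):} $q=1$ and $s\geq2$. Put $H=\partial G/\partial X_{s-1}$. By \eqref{eq:B} and \eqref{eq:G}, every iterate $\psi$ satisfies
\[F_\psi^*H-H=(\psi''X_1+\psi'_t)/\psi'.\]
So $H\in A_{s-1}$ by (ii). Apply (i) to the poles of the coefficients of $H$. The left side is then regular along $X_0=c'$. If $\Pi$ is the minimal polynomial of $c'$, the right side is $\mu(\Pi'X_1+\Pi_t)/\Pi$ plus a regular function. The polynomials $\Pi'$ and $\Pi_t$ have smaller degree than $\Pi$, and they are not both zero because $\Pi$ is not a $p$th power. Hence the right side has a pole, a contradiction.
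\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
For $R\in A_s$, the polynomial $\rho_j(R)$ is defined for $j\gg0$, and $\rho_j(F^*R)=\rho_{j+1}(R)$. So the $R$ with $\rho_j(R)=0$ for all $j\gg0$ form a proper invariant ideal. It is zero by Lemma \ref{lem:ideal}.
\end{proof}

The sets $\{j:\rho_j(R)\neq0\}$, for non-zero $R$ of any order, are infinite. They are closed under finite intersections because $\rho_j$ is multiplicative. For each admissible map we fix a non-principal ultrafilter containing these sets, and we say that a property holds \emph{for most $j$} if it holds on a member of this ultrafilter. Expanding in a basis shows that $\rho_j(R)\neq0$ for most $j$ even if $R\neq 0$ has coefficients in an extension field of $\Kb$.

\begin{remark}\label{rem:lift}
Let $\cP_\phi$ be the union of the forward orbits of $\infty$ and of the critical values, starting points included. Note that $c\notin\cP_\phi$. A \emph{lift of level $m$} of a jet $x$ is a jet $y$ with $F^m(y)=x$. Write $\phi^m=f/g$ in lowest terms, and suppose that $x_0$ is neither $\phi^m(\infty)$ nor a critical value of $\phi^m$; this holds if $x_0\notin\cP_\phi$. Then $f-x_0g$ is separable of degree $d^m$. By \eqref{eq:jet}, the lifts correspond to its roots $y_0$, and $\Kb(y_{<l})=\Kb(y_0,x_{<l})$ for $l\geq1$.

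Now let $\nu$ be a discrete valuation trivial on $\Kb$, and denote reduction by a bar. Suppose that $x_0$ is integral and that $\bar{x}_0$ satisfies the same hypothesis. Then $f-\bar{x}_0g$ is also separable of degree $d^m$, so adjoining $y_0$ is \'etale over the valuation ring. At every extension of $\nu$, formula \eqref{eq:jet} shows that $y_{<l}$ is integral if and only if $x_{<l}$ is. In that case $\bar{y}_{<l}$ is a lift of $\bar{x}_{<l}$.
\end{remark}

\section{Degrees of Iterated Preimages}\label{sec:degree}
Let $E\supseteq\Kb$ be a field and let $\mathbf{f}$ be a finite tuple in an extension of $E$. Define
\[\Delta_E(\mathbf{f})=\sum_{\mathcal{B}}\,[E(\mathbf{f}):E(\mathcal{B})],\]
where $\mathcal{B}$ runs over the subtuples of $\mathbf{f}$ which are transcendence bases of $E(\mathbf{f})/E$. This is the sum of the multidegrees of the locus of $\mathbf{f}$ in a product of projective lines.

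Let $x=(x_1,\dots,x_N)$ be a tuple of jets $x_i=(x_{i,0},x_{i,1},\dots)$ of finite orders, with $x_{i,0}\notin\cP_{\phi_i}$. A lift of $x$ of level $m$ is a tuple of lifts of the $x_i$ under the $\phi_i$, all of level $m$. We call $x$ \emph{expanding over $E$} if there is $\eta>0$ such that
\[\Delta_E(y)\geq\eta\,[E(y):E(x)]\]
for all lifts $y$ of all levels. It is enough to check this for large levels.

Finally, let $\phi,\psi$ be admissible, with $c_j$ the chosen critical orbit of $\phi$. An irreducible curve $\Gamma\subset\mathbb{A}^2_{\Kb}$, other than a horizontal or vertical line, is \emph{special} for $(\phi,\psi)$ if for most $j$ it contains a point $(c_j,b)$ with $b\in\cP_\psi$.

\begin{theorem}\label{thm:expand}
Let $x$ be as above. Suppose that there are integers $s_1,\dots,s_{N-1}\geq1$ and $s_N\geq0$, with $s_i$ at most the order of $x_i$, such that:
\begin{enumerate}
\item[\textup{(a)}] the entries of $x_1,\dots,x_{N-1}$ are algebraically independent over $E$;
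\item[\textup{(b)}] each $x_{i,s_i}$ is algebraic over $E(x_{1,<s_1},\dots,x_{i,<s_i},x_{i+1},\dots,x_N)$;
\item[\textup{(c)}] if $N\geq2$, then $x_{N,0}$ is transcendental over $E(x_1,\dots,x_{N-2})$, and $(x_{N-1,0},x_{N,0})$ lies on no special curve for $(\phi_{N-1},\phi_N)$.
\end{enumerate}
Then $x$ is expanding over $E$.
\end{theorem}

The proof specializes one coordinate at a time to a critical point. We need three lemmas.

\begin{lemma}\label{lem:Delta}
Let $\mathbf{f}$ and $\mathbf{g}$ be finite tuples and let $g$ be a single element.
\begin{enumerate}
\item[\textup{(1)}] We have $\Delta_E(\mathbf{f},\mathbf{g})\geq\Delta_E(\mathbf{f})$ and $\Delta_E(\mathbf{f},\mathbf{g})\geq\Delta_{E(\mathbf{f})}(\mathbf{g})$.
\item[\textup{(2)}] Let $E(\mathbf{f},g)/E$ have transcendence degree $r$. Let $\nu$ run over distinct discrete valuations of this field, trivial on $E$, with residue fields $\kappa_\nu$. Suppose that at each $\nu$ the element $g$ has a pole, $\mathbf{f}$ is integral, and $E(\bar{\mathbf{f}})/E$ has transcendence degree $r-1$. Then
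\[\Delta_E(\mathbf{f},g)\geq\sum_\nu\,[\kappa_\nu:E(\bar{\mathbf{f}})]\,\Delta_E(\bar{\mathbf{f}}).\]
\end{enumerate}
\end{lemma}
\begin{proof}
For the first inequality in (1), extend each basis in $\mathbf{f}$ by one fixed transcendence basis of $E(\mathbf{f},\mathbf{g})/E(\mathbf{f})$ taken from $\mathbf{g}$. For the second, extend each basis in $\mathbf{g}$ by one fixed transcendence basis of $E(\mathbf{f})/E$ taken from $\mathbf{f}$. In both cases the degree does not decrease.

For (2), let $\mathcal{B}$ consist of $r-1$ entries of $\mathbf{f}$. If $\bar{\mathcal{B}}$ is algebraically independent at $\nu$, then $\nu$ is trivial on $E(\mathcal{B})$. So $g$ is transcendental over $E(\mathcal{B})$, and $\nu$ lies over the infinite place of $E(\mathcal{B})(g)$. Hence $[E(\mathbf{f},g):E(\mathcal{B},g)]$ is at least the sum of $[\kappa_\nu:E(\bar{\mathcal{B}})]$ over these $\nu$. Now sum over $\mathcal{B}$.
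\end{proof}

\begin{lemma}\label{lem:special}
For each $e$, only finitely many special curves for $(\phi,\psi)$ have degree at most $e$.
\end{lemma}
\begin{proof}
On an irreducible curve of degree at most $e$ which is not a horizontal or vertical line, Gauss's lemma gives
\begin{equation}\label{eq:curveht}
h(z_2)\leq e\,h(z_1)+O(1),\qquad h(z_1)\leq e\,h(z_2)+O(1).
\end{equation}
Take $n$ distinct special curves of degree at most $e$. For most $j$ they contain points $(c_j,b_1),\dots,(c_j,b_n)$ with $b_i\in\cP_\psi$. If $j$ is also large, then the $b_i$ are distinct and have heights between $h(c_j)/2e$ and $2e\,h(c_j)$. But $\cP_\psi$ is a finite union of orbits, and heights grow geometrically on the infinite ones. So $n$ is bounded in terms of $e$ and $\psi$.
\end{proof}

In the rest of this section, $c$, $c_j$, $\rho_j$ and ``most $j$'' refer to $\phi_1$, and $x'=(x_2,\dots,x_N)$.

\begin{lemma}\label{lem:val}
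Suppose that $x_1$ has order $s\geq1$, that $x_{1,<s}$ is algebraically independent over $E$, and that $x_{1,s}$ is algebraic over $E(x_{1,<s},x')$. Let $\Sigma\subset E(x)^\times$ be finite. Then for most $j$ and every lift $z$ of $x_1$ of level $j$, there is a discrete valuation $\nu$ of $E(z,x')$, trivial on $E$, with the following properties.
\begin{enumerate}
\item[\textup{(1)}] The elements of $\Sigma$ are units, $z_{<s}$ and $x'$ are integral, $\bar{z}_0=c$, and $z_s$ has a pole.
\item[\textup{(2)}] The field $E'=E(\bar{z}_1,\dots,\bar{z}_{s-1})$ has transcendence degree $s-1$ over $E$. A subtuple of the entries of $x'$ is algebraically independent over $E(x_{1,<s})$ if and only if its reduction is algebraically independent over $E'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a transcendence basis $\cC$ of $E(x)/E(x_{1,<s})$ among the entries of $x'$. Then $E(z,x')$ is finite over the rational function field $E(z_{<s},\cC)$. Let $\nu$ be any extension of the order of vanishing along $z_0=c$. Then $\bar{z}_1,\dots,\bar{z}_{s-1},\bar{\cC}$ are algebraically independent over $E$.

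If $R$ is a non-zero polynomial with coefficients in $E[\cC]$, then $R(x_{1,<s})$ is integral with reduction $\rho_j(R)(\bar{z}_1,\dots,\bar{z}_{s-1})$. So it is a unit for most $j$. Every $g\in E(x)^\times$ satisfies an equation over $E[x_{1,<s},\cC]$ with non-zero first and last coefficients, so $g$ is also a unit for most $j$. We apply this to $\Sigma$ and to the non-zero entries of $x'$.

Next, choose a non-zero polynomial $M(X_0,\dots,X_s)$ over $E[\cC]$ with $M(x_1)=0$. If $z_s$ were integral, reduction would give $\rho_j(M)(\bar{z}_1,\dots,\bar{z}_{s-1})=0$. This is false for most $j$, which proves (1).

Whenever an entry of $x'$ is algebraic over the field generated over $E$ by $x_{1,<s}$ and some other entries of $x'$, fix a polynomial relation witnessing this. For most $j$, the leading coefficients of these finitely many relations are units. Since $\bar{x}_{1,<s}$ has entries in $E'$, all these dependences persist over $E'$. In particular, if $\cC'$ is another basis among the entries of $x'$, then $\bar{\cC}$ is algebraic over $E'(\bar{\cC}')$. As $\cC$ and $\cC'$ have the same size, $\bar{\cC}'$ is independent over $E'$. This proves (2).
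\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expand}]
If a truncation of $x$ is expanding, then so is $x$. This follows from Lemma \ref{lem:Delta}(1), since $E(y)$ is generated over $E(x)$ by the $y_{i,0}$. So we may assume that $x_1$ has order $s=s_1$. If $N=1$, we also take $s$ minimal subject to (b); when this gives $s=0$, we have $\Delta_E(y)=[E(y):E]$ and are done. In all other cases Lemma \ref{lem:val} applies. We argue by induction on $N$.

\smallskip\noindent\textbf{Claim.} \emph{There are $j,l$ with the following property. For each lift $z$ of $x_1$ of level $j$ and each lift $w=(w_2,\dots,w_N)$ of $x'$ of level $l$, a valuation $\nu$ from Lemma \ref{lem:val} extends to $E(z,w)$ in such a way that $w$ is integral, $\bar{w}_{i,0}\notin\cP_{\phi_i}$ for all $i$, and $\bar{w}$ is expanding over $E'$.}

\smallskip
For $N=1$ the tuple $w$ is empty and there is nothing to prove. Otherwise there are three cases.

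\smallskip\noindent\textbf{Case (1):} $N\geq3$. Take $l=0$. By Lemma \ref{lem:val}(2), each $\bar{x}_{i,0}$ with $i\geq2$ is transcendental over $E'$, and $\bar{x}'$ satisfies (a), (b) and the first half of (c) over $E'$. It remains to keep the reduction of $P=(x_{N-1,0},x_{N,0})$ off the special curves. This is automatic if the coordinates of $P$ are independent over $E(x_{1,<s})$. Otherwise fix a relation between them over $E[x_{1,<s}]$, of degree $e$ say, and put its non-zero coefficients in $\Sigma$. An irreducible curve over $\Kb$ through $\bar{P}$ is the locus of $\bar{P}$ over $E'$, so it has degree at most $e$. By Lemma \ref{lem:special} and (c), we may also put in $\Sigma$ the values at $P$ of the equations of all special curves of degree at most $e$. Then $\bar{P}$ lies on no special curve, and $\bar{x}'$ is expanding by induction.

\smallskip\noindent\textbf{Case (2):} $N=2$, and $Q(x_{1,0},x_{2,0})=0$ for some irreducible $Q$ over $E$. Take $l=0$, and note that $Q(c_j,\bar{x}_{2,0})=0$. Suppose that for most $j$ there were $b\in\cP_{\phi_2}$ with $Q(c_j,b)=0$. Then $Q$ would have infinitely many zeros in $\Kb^2$, so it would be proportional to a polynomial over $\Kb$. It would then define a special curve, contrary to (c). Hence $\bar{x}_{2,0}\notin\cP_{\phi_2}$ for most $j$. Since $\bar{x}_2$ satisfies (b) over $E'$, it is expanding.

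\smallskip\noindent\textbf{Case (3):} $N=2$, and $x_{1,0},x_{2,0}$ are independent over $E$. Extend them to a transcendence basis $\mathcal{B}$ of $E(x)/E$, and fix $l$ with $d_2^l>[E(x):E(\mathcal{B})]$. For all $j$ and all lifts, $[E(\mathcal{B},z_0,w_{2,0}):E(\mathcal{B})]=d_1^jd_2^l$. Hence $w_{2,0}$ has degree at least two over $E(z,x_2)$.

Outside a finite subset, $\cP_{\phi_2}$ is a disjoint union of infinite forward orbits, on which $\phi_2^l$ is injective. So all but finitely many points have $d_2^l$ distinct finite preimages under $\phi_2^l$, at most one of which lies in $\cP_{\phi_2}$. By the choice of $\Sigma$, we arrange that $\bar{x}_{2,0}$ is such a point. The minimal polynomial of $w_{2,0}$ over $E(z,x_2)$ is then integral, and its reduction has at least two distinct roots. We can therefore extend $\nu$ so that $\bar{w}_{2,0}\notin\cP_{\phi_2}$. By Remark \ref{rem:lift}, $w$ is integral and $\bar{w}$ inherits (b) from $\bar{x}_2$. So $\bar{w}$ is expanding, and the Claim is proved.

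\smallskip
Up to isomorphism over $E(x)$ there are finitely many pairs $(z,w)$. Fix $\nu$ for each of them, and let $\eta>0$ be an expansion constant for all the resulting $\bar{w}$. Let $y=(y_1,y')$ be a lift of $x$ of level $m\geq\max\{j,l\}$, lying over $(z,w)$. Let $\omega$ run over the extensions of $\nu$ to $E(y)$. By Remark \ref{rem:lift},
\[\sum_\omega\,[\kappa_\omega:\kappa_\nu]=[E(y):E(z,w)].\]
By the same remark, at each $\omega$ the entry $y_{1,s}$ has a pole and all other entries of $y$ are integral. Moreover $\bar{y}'$ is a lift of $\bar{w}$, and $E(\bar{y}_{1,<s})=E'$ because $\bar{y}_{1,0}\in\Kb$. The transcendence degree drops by exactly one, by Lemma \ref{lem:val}(2). Lemma \ref{lem:Delta} now gives
\[\Delta_E(y)\geq\sum_\omega\,[\kappa_\omega:E'(\bar{y}')]\,\Delta_{E'}(\bar{y}')\geq\eta\sum_\omega\,[\kappa_\omega:E'(\bar{w})]\geq\eta\,[E(y):E(z,w)].\]
Since $[E(z,w):E(x)]$ is bounded independently of $m$, the tuple $x$ is expanding.
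\end{proof}

\section{Differential Equations along Orbits}\label{sec:orbits}
Assume for now that all the $a_i$ are wandering, and fix a non-principal ultrafilter $\mathcal{U}$ on the indices $n$. The ultrapower of $\Kb$ contains $\Kb$ and the ultrapower $K^{\mathcal{U}}$ of $K$. The $D_j$ act on $K^{\mathcal{U}}$, and elements of $K^{\mathcal{U}}$ which are algebraically dependent over $\Kb$ are dependent over $K$. Let $\xi_i^{(m)}\in K^{\mathcal{U}}$ be the class of the sequence $(\phi_i^{n-m}(a_i))_n$, and put $\xi_i=\xi_i^{(0)}$. These elements are transcendental over $\Kb$, and $\phi_i(\xi_i^{(m+1)})=\xi_i^{(m)}$.

\begin{theorem}\label{thm:indep}
If no pair $(\xi_i,\xi_l)$ with $i<l$ lies on a special curve for $(\phi_i,\phi_l)$, then the elements $D_j\xi_i$ are algebraically independent over $\Kb$.
\end{theorem}

We first show that one differential relation produces relations of arbitrarily high order.

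\begin{lemma}\label{lem:many}
Let $E\subseteq K^{\mathcal{U}}$ be a subfield stable under the $D_j$, let $\xi\in K^{\mathcal{U}}$, and put $x_j=D_j\xi$. If the $x_j$ are algebraically dependent over $E$, then $x_s$ is algebraic over $E(x_{<s})$ for infinitely many $s$.
\end{lemma}
\begin{proof}
Take a relation of minimal total degree, and write it as $Q(x_0^q,\dots,x_r^q)=0$ with $q\geq1$ the largest possible power of $p$. Let $l$ be the largest index with $\partial_lQ\neq0$. By minimality, $\partial_lQ(x_0^q,\dots,x_r^q)\neq0$. Let $M>r$ be a power of $p$. For $j\leq r$ and $n<M$, Lucas's theorem gives $D_Mx_j=x_{M+j}$ and $D_nx_j\in E[x_{<M}]$. Applying $\tau$ to the relation and taking the coefficient of $u^{qM}$, we find
\[\sum_{j\leq l}\partial_jQ(x_0^q,\dots,x_r^q)\,x_{M+j}^q\in E[x_{<M}].\]
So $s=M+l$ has the required property.
\end{proof}

Next we need the effect of differentiation on heights. Call a place $v$ \emph{good} if $t-t(v)$ is a uniformizer; all but finitely many places are good. At a good place, $D_j$ preserves the valuation ring $\mathcal{O}_v$, and $v(D_jb)\geq v(b)-j$. At the other places $v(D_jb)\geq v(b)-O(1)$, because $D_j$ is $K^q$-linear for any power $q>j$ of $p$. Hence
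\begin{equation}\label{eq:Dht}
h(D_jb)\leq(j+1)\,h(b)+O(1)\qquad(b\in K).
\end{equation}
We also use Siu's inequality \cite[Theorem 2.2.15]{Lazarsfeld}, whose proof is valid in any characteristic.

\begin{theorem}[Siu]\label{thm:Siu}
Let $\cL$ and $\cA$ be nef $\mathbb{Q}$-divisors on a projective variety of dimension $r$. If $\cL^r>r\,\cL^{r-1}\cA$, then $\cL-\cA$ is big.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Suppose that there is a relation. Discarding coordinates, we may assume that no proper subset of the $\xi_i$ has dependent derivatives. Then Lemma \ref{lem:many} applies to each $\xi_i$, over the field generated by $K$ and the derivatives of the others. Use it to choose $s_N,s_{N-1},\dots,s_1$ in turn, each positive and larger than all orders occurring in the relations chosen before. Let $s$ bound all the orders that occur, and put $x_i=(D_j\xi_i)_{j\leq s}$. Then $x$ satisfies the hypotheses of Theorem \ref{thm:expand} over $\Kb$, so it is expanding, with constant $\eta$ say.

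Fix $m$, and let $y$ be the lift given by $y_i=(D_j\xi_i^{(m)})_{j\leq s}$. Let $W$ be the locus of $(x,y)$ over $\Kb$ in a product of projective lines. Its dimension $r$ does not depend on $m$. Let $\cA$ be the sum of the pullbacks of $\mathcal{O}(1)$ from the factors belonging to $x$, and define $\cL$ likewise for $y$. Both are nef. With $\delta=[\Kb(y):\Kb(x)]$, we have
\begin{equation}\label{eq:vol}
\cL^r=r!\,\Delta_{\Kb}(y)\geq\eta\delta,\qquad\cA^r=r!\,\Delta_{\Kb}(x)\,\delta.
\end{equation}

We claim that $C\cA-\cL$ is effective for some $C$ independent of $m$. Put $\psi=\phi_i^m$. Solving \eqref{eq:jet} expresses $y_{i,j}$, for $j\geq1$, as a universal rational function of $x_{i,1},\dots,x_{i,j}$ and the Taylor coefficients of $\psi^\tau$ at $y_{i,0}$ of total order at most $j$. Its denominator is a power of $\psi'(y_{i,0})\neq0$. These Taylor coefficients are rational functions of $y_{i,0}$ of degree at most $(j+1)d_i^m$. Since the class attached to $x_{i,0}$ is $d_i^m$ times the class attached to $y_{i,0}$, the claim follows.

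Therefore $\cL^{r-1}\cA\leq C^{r-1}\cA^r$. By \eqref{eq:vol} and Theorem \ref{thm:Siu}, there is a rational $\sigma>0$, independent of $m$, such that $\cL-\sigma\cA$ is big. So $\sigma h_{\cA}\leq h_{\cL}+O_m(1)$ outside a proper closed subset of $W$. For all $n$ in a member of $\mathcal{U}$, the point formed by the derivatives of $P_n$ and $P_{n-m}$ lies in $W$ and outside this subset. For these $n$, \eqref{eq:Dht} gives
\[\sigma\,h(P_n)\leq(s+1)^2h(P_{n-m})+O_m(1)\leq(s+1)^2\,2^{-m}h(P_n)+O_m(1).\]
Since $h(P_n)\to\infty$, this is false for large $m$.
\end{proof}

It remains to understand relations between two coordinates. Here we use Samuel's theorem \cite{Samuel}: a smooth projective curve of genus at least two with infinitely many points over a finite extension of $K$ is isomorphic over $\Kb$ to a curve defined over $k$. For similar uses of the genus in characteristic zero, see \cite{Pakovich}.

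\begin{proposition}\label{prop:curve}
If $\xi_1$ and $\xi_2$ are algebraically dependent over $\Kb$, then their locus is a periodic curve for $(\phi_1,\phi_2)$.
\end{proposition}
\begin{proof}
Let $\Gamma_l$ be the locus of $(\xi_1^{(l)},\xi_2^{(l)})$, so that $(\phi_1,\phi_2)$ maps $\Gamma_{l+1}$ onto $\Gamma_l$. Theorem \ref{thm:indep}, applied to two coordinates and a shifted ultrafilter, shows that every $\Gamma_l$ is special. By Lemma \ref{lem:special}, it suffices to bound the degrees of the $\Gamma_l$. By symmetry, it suffices to bound the degree of $\xi_2^{(l)}$ over $\Kb(\xi_1^{(l)})$. Note that $d_1=d_2=d$ by \eqref{eq:curveht}.

Let $q$ be the inseparable degree of $\xi_2$ over $\Kb(\xi_1)$, and put $\zeta_l=(\xi_2^{(l)})^q$. Then $\chi(\zeta_{l+1})=\zeta_l$, where the separable map $\chi$ is obtained by raising the coefficients of $\phi_2$ to the $q$th power. Let $Z_{m,l}$ be the smooth projective curve with function field $\Kb(\xi_1^{(m)},\zeta_l)$. It has infinitely many points over a finite extension of $K$. Let $\pi_{m,l}:Z_{m,l}\to\PP^1$ be the separable map given by $\xi_1^{(m)}$. Let $c_j=\phi_1^j(c)$ be the chosen critical orbit of $\phi_1$. Since \'etaleness is stable under base change, we have:
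\begin{enumerate}
\item[$(\ast)$] If $j\geq1$ and $\pi_{m,l}$ is \'etale over $c_j$, then $\pi_{m+j,l}$ is \'etale over $c$, and $Z_{m+j,l}\to Z_{m+j-1,l}$ is ramified at every point over $c$.
\end{enumerate}

Suppose that some $Z_{m,l}$ has genus at least two. Then all the $Z_{m+j,l}$ are defined over $k$ by Samuel's theorem. So are the maps between them, since non-constant maps to a curve of genus at least two are rigid. The branch points of $Z_{m+j,l}\to Z_{m,l}$ are therefore $k$-points, on which $h\circ\pi_{m,l}$ is bounded. But by $(\ast)$ there is a branch point over $c_j$ for all $j\gg0$, and $h(c_j)\to\infty$. Hence every $Z_{m,l}$ has genus at most one.

The critical values of $\chi^l$ have height $O(d^l)$. By \eqref{eq:curveht}, the values of $\zeta_0$ at the points of $Z_{0,0}$ over $c_j$ have height $\gg d^j$ for large $j$. So there is $j_0\geq1$ such that $\pi_{0,l}$ is \'etale over $c_j$ for $j=l+j_0$ and all $l$. By $(\ast)$, the separable map $Z_{j,l}\to Z_{j-1,l}$ has at least $\deg\pi_{j,l}$ ramification points. Its degree is at most $d$, so the Riemann--Hurwitz formula gives $\deg\pi_{j,l}\leq2d$. Thus $\xi_2^{(l)}$ has degree at most $2qd^{j_0+1}$ over $\Kb(\xi_1^{(l)})$.
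\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since the orbit is dense, all the $a_i$ are wandering. Suppose that $Q$ vanishes for an infinite set of $n$, and choose $\mathcal{U}$ containing this set. By Theorem \ref{thm:indep} and Proposition \ref{prop:curve}, some pair $(\xi_i,\xi_l)$ lies on a periodic curve. Then $(\phi_i^n(a_i),\phi_l^n(a_l))$ lies on this curve for some $n$, so the orbit is not dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DML}]
For large $n_0$, the Zariski closure $W$ of $\{P_n:n\geq n_0\}$ is independent of $n_0$, and $\Phi(W)=W$. So $\Phi$ permutes the components $W_0,\dots,W_{g-1}$ of $W$ cyclically, and we may number them so that $P_n\in W_b$ whenever $n\geq n_0$ and $n\equiv b \bmod g$. It suffices to show that if $W_b\not\subseteq V$, then $P_n\in V\cap W_b$ for only finitely many $n$. This is clear if $W_b$ is a point. Otherwise choose $r=\dim W_b$ coordinates such that $W_b$ projects onto $(\PP^1)^r$. The projected orbit is Zariski dense, and the image of $V\cap W_b$ is a proper closed subset. Now apply Theorem \ref{thm:main} to these coordinates.
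\end{proof}

\section{Integrality and GCD Estimates for Forward Orbits}\label{sec:int}
In this section the orbit of $a$ is Zariski dense. We use the standard properties of local heights for subschemes \cite{SilvDist}. We write $b^+=\max\{b,0\}$, and $O_v(1)$ denotes a bounded term which is zero for all but finitely many $v$. The main estimate controls high multiplicities at all places simultaneously.

\begin{theorem}\label{thm:mult}
Let $V\subset X$ be a closed subscheme containing no exceptional subvariety. For every $\epsilon>0$ there is an integer $b$ such that
\[\sum_v\big(\lambda_v(V,P_n)-b\big)^+\leq\epsilon\,h(P_n)\qquad\text{for all }n\gg0.\]
\end{theorem}

We shall construct two auxiliary polynomials in the ring $K[Y_{i,j}]$. Extend $\tau$ to this ring by $D_lY_{i,j}=\binom{j+l}{l}Y_{i,j+l}$. For $y\in K^N$, let $R(y)$ be the value of $R$ at $Y_{i,j}=D_jy_i$. The \emph{order} of $R$ is the largest $j$ that occurs in it. Let $\deg_0R$ be the total degree of $R$ in the $Y_{i,0}$, and $\deg_+R$ its total degree in the other variables. If $R$ has order at most $s$ and $R(y)\neq0$, then \eqref{eq:Dht} gives
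\begin{equation}\label{eq:Liou}
\sum_vv(R(y))^+=h(R(y))\leq\big(\deg_0R+(s+1)^2\deg_+R\big)\,h(y)+O_R(1).
\end{equation}

As in \cite{SilvInt}, we gain by moving backward along the orbit. Given a large integer $M$, choose $m_i$ with $M/d_i<d_i^{m_i}\leq M$. Put $\Psi=(\phi_i^{m_i})_i$ and $Q_n=(\phi_i^{n-m_i}(a_i))_i$. Then
\begin{equation}\label{eq:back}
\Psi(Q_n)=P_n,\qquad h(Q_n)\leq CM^{-1}h(P_n)+O(1).
\end{equation}
Here and below, $C$ denotes constants independent of $M$ and $n$. At each place, $Q_n$ is integral in one of the $2^N$ standard affine charts of $X$. For large $n$ the $Q_n$ form a Zariski dense orbit. So by Theorem \ref{thm:main}, in every chart and for every non-zero $R$, we have $R(Q_n)\neq0$ for $n\gg0$.

Our first lemma adapts an idea of Yamanoi \cite{Yamanoi}; see also \cite{NWY}.

\begin{lemma}\label{lem:aux1}
For every $\ell\geq1$ there is $w=w(\ell,N)$ with the following property. Let $G_1,G_2\in K[Y_{i,j}]$ be non-zero and coprime, of order at most one, with $\deg_0\leq e$ and $\deg_+\leq1$, where $e\geq1$. Then there is a non-zero $R$ of order at most $\ell$, with $\deg_0R\leq3N\sqrt{\ell}\,e$ and $\deg_+R\leq w$, such that for all but finitely many $v$ and all $y\in\mathcal{O}_v^N$,
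\[v(G_1(y))>0\ \text{ and }\ v(G_2(y))>0\quad\Longrightarrow\quad v(R(y))\geq\ell.\]
\end{lemma}
\begin{proof}
Let $\cV(n,w)$ be the space of polynomials of order at most $\ell$ with $\deg_0\leq n$ and $\deg_+\leq w$. Its dimension is $\alpha(n)\beta(w)$, where $\alpha(n)=\binom{n+N}{N}$ and $\beta(w)=\binom{w+N\ell}{N\ell}$. Put $e_i=\deg_0G_i$ and $\Lambda=K[u]/(u^\ell)$. Consider the $\Lambda$-linear map
\[\big(\cV(n-e_1,w-\ell)\oplus\cV(n-e_2,w-\ell)\big)\otimes\Lambda\longrightarrow\cV(n,w)\otimes\Lambda\]
which sends $(S_1,S_2)$ to $S_1\tau(G_1)+S_2\tau(G_2)$. Modulo $u$, every element of the kernel has the form $(G_2S,-G_1S)$ with $S\in\cV(n-e_1-e_2,w-\ell)$. So for $n\geq2e$, the rank modulo $u$ is at least
\[\big(\alpha(n-e_1)+\alpha(n-e_2)-\alpha(n-e_1-e_2)\big)\beta(w-\ell)\geq\Big(1-\frac{N^2e^2}{n^2}\Big)\alpha(n)\beta(w-\ell).\]
Take $n=\lceil2N\sqrt{\ell}\,\rceil e$, and take $w$ with $\beta(w-\ell)\geq(1-\frac{1}{4\ell})\beta(w)$. By Nakayama's lemma, the cokernel is generated over $\Lambda$ by at most $\dim\cV(n,w)/2\ell$ elements. Its dimension over $K$ is therefore less than $\dim\cV(n,w)$. So some non-zero $R\in\cV(n,w)$ satisfies
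\[R\equiv S_1\tau(G_1)+S_2\tau(G_2)\pmod{u^\ell}.\]
Let $v$ be a good place at which all coefficients in this identity are integral, and put $\pi=t-t(v)$. Evaluate at $y$ and substitute $u=-\pi$. For $g\in\mathcal{O}_v$, Taylor's formula says that $\sum_jD_j(g)(-\pi)^j$ is the constant $g(v)$. This constant is zero for $g=G_i(y)$, so $v(R(y))\geq\ell$.
\end{proof}

For a hypersurface $H=0$ in $\mathbb{A}^N_K$, let $\Sing(H)$ be the subscheme defined by $H$, $\partial_1H,\dots,\partial_NH$ and $H_t$. By the chain rule, this construction is compatible with \'etale pullback over $K$, and it makes sense for hypersurfaces of $X$.

\begin{remark}\label{rem:sing}
Let $\mathfrak{p}$ be a non-zero prime ideal of a polynomial ring over $K$. Let $H\in\mathfrak{p}$ be monic with the smallest leading monomial, for some monomial order. Then $H$ is irreducible, so the $\partial_iH$ and $H_t$ are not all zero. The non-zero ones have smaller leading monomials, so they do not lie in $\mathfrak{p}$. Thus $\mathfrak{p}\notin\Sing(H)$. In particular, if $H$ is any square-free polynomial, then $\Sing(H)$ has codimension at least two, and $H$ is coprime to
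\begin{equation}\label{eq:D1}
D_1H=H_t+\sum_i\partial_iH\cdot Y_{i,1}.
\end{equation}
\end{remark}

\begin{proposition}\label{prop:count}
If $V\subset X$ has codimension at least two, then $\#\{v:\lambda_v(V,P_n)\geq1\}=o(h(P_n))$. If $V$ is as in Theorem \ref{thm:approx}\textup{(3)}, then $\#\{v:\lambda_v(V,P_n)\geq2\}=o(h(P_n))$.
\end{proposition}
\begin{proof}
Work in one chart. In the first case, $V$ lies on two hypersurfaces without a common component; let $G_1,G_2$ be equations of their pullbacks by $\Psi$. In the second case, $\Psi$ is \'etale over the generic points of $V$, so $\Psi^*V$ has a square-free equation $G_1$; let $G_2=D_1G_1$. We may ignore a chart in which $G_1$ is constant. In both cases $G_1,G_2$ are coprime, with $\deg_0\leq CM$.

With finitely many exceptions, $G_1$ and $G_2$ vanish at $Q_n$ modulo each place being counted at which $Q_n$ is integral in this chart. By Lemma \ref{lem:aux1}, \eqref{eq:Liou} and \eqref{eq:back}, for $n\gg0$ the total number of places is at most
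\[C\Big(\frac{1}{\sqrt{\ell}}+\frac{\ell\,w(\ell,N)}{M}\Big)h(P_n)+O_{\ell,M}(1),\]
with $C$ independent of $\ell$. Now take $\ell$ large, and then $M$ large.
\end{proof}

The second auxiliary polynomial is of the kind used by Kolchin \cite{Kolchin} and Osgood \cite{Osgood}.

\begin{lemma}\label{lem:aux2}
For every $\theta>0$ there are $s\geq1$ and $C$, depending only on $\theta$ and $N$, with the following property. Let $H\in K[Y_{1,0},\dots,Y_{N,0}]$ be non-zero of degree at most $e$, where $e\geq1$. Then there are $C_H\geq1$ and a non-zero $R$ of order at most $s$, with $\deg_0R=0$ and $\deg_+R\leq Ce^\theta$, such that
\[v(H(y))-s\leq v(R(y))^++C_H\,\lambda_v(\Sing(H),y)+O_v(1)\]
for all $v$ and all $y\in\mathcal{O}_v^N$ with $H(y)\neq0$.
\end{lemma}
\begin{proof}
Choose $s>N$ with $N/(s-N)\leq\theta$. Suppose that $\partial_1H\neq0$. Since $D_jH$ is $\sum_i\partial_iH\cdot Y_{i,j}$ plus terms of lower order, we can solve $D_1H=\dots=D_sH=0$ successively for $Y_{1,1},\dots,Y_{1,s}$. The solutions have denominator $(\partial_1H)^C$ and numerators with $\deg_0\leq Ce$ and $\deg_+\leq C$.

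Substitute them into an unknown polynomial of degree at most $w$ in the $Ns$ variables $Y_{i,j}$ with $1\leq j\leq s$. There are at least $w^{Ns}/C$ unknown coefficients, and the vanishing of the result imposes at most $C(we)^Nw^{(N-1)s}$ linear conditions. So there is a non-zero solution $R_1$ with $w\leq Ce^\theta$. Then $R_1$ times a power of $\partial_1H$ lies in the ideal $(D_1H,\dots,D_sH)$. Construct $R_i$ in the same way whenever $\partial_iH\neq0$, and let $R$ be the product of these $R_i$.

Put $\lambda=v(H(y))$. We may assume that $\lambda\geq s$, and we omit the terms $O_v(1)$. Since $v(D_jH(y))\geq\lambda-j$, there is $C_H\geq1$ such that for every $i$,
\[\lambda-s\leq v(R(y))^++C_H\min\{\lambda-1,\ v(\partial_iH(y))\}.\]
Indeed, this is trivial if the minimum is $\lambda-1$, and otherwise it follows from the property of $R_i$. Choose $i$ so that the minimum is smallest. By \eqref{eq:D1}, this minimum is also at most $v(H_t(y))$, and so it is at most $\lambda_v(\Sing(H),y)$.
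\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
We use Noetherian induction. Since $\lambda_v(V,\cdot)$ is bounded by a multiple of the sum of the local heights of the reduced components, we may assume that $V$ is integral. If $V'\subsetneq V$ is a closed subscheme, then it has codimension at least two in $X$. The induction hypothesis and Proposition \ref{prop:count} give
\begin{equation}\label{eq:ind}
h_{V'}(P_n)=o(h(P_n)).
\end{equation}

We claim that there is $\theta>0$ with the following property. For every $M$ there are a hypersurface $H\subset X$ of degree at most $CM$ and a positive integer $\mu\leq CM^{1-2\theta}$ such that $\Psi^{-1}(V)\subseteq\mu H$ as schemes, and the scheme-theoretic image $V'$ of $\Psi^{-1}(V)\cap\Sing(H)$ is not all of $V$.

\smallskip\noindent\textbf{Case (1):} Some coordinate, say $z_1$, maps $V$ to a closed point $\gamma$ which is not exceptional. Let $H$ be the reduced preimage of $\{z_1=\gamma\}$. It is defined by a square-free polynomial in one variable, so $\Sing(H)$ is empty. It remains to bound the ramification indices of $\phi_1^{m_1}$ over $\gamma$. A chain of preimages of $\gamma$ passes at most once through each non-periodic critical point. If $\gamma$ has period $g$, then the product of the ramification indices along its cycle is at most $d_1^g-1$, since otherwise $\gamma$ would be exceptional. So the indices are bounded, or at worst $O((d_1^g-1)^{m_1/g})$, as required.

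\smallskip\noindent\textbf{Case (2):} Every coordinate which is constant on $V$ has an exceptional value. Since $V$ contains no exceptional subvariety, its projection to the remaining coordinates is not surjective. By Remark \ref{rem:sing}, there is a hypersurface $H_0\supseteq V$, involving only these coordinates, with $V\not\subseteq\Sing(H_0)$. In these coordinates, $\Psi$ is \'etale over the generic point of $V$. So we may take $H=\Psi^*H_0$, $\mu=1$ and $\theta=1/2$.

\smallskip
This proves the claim. Now apply Lemma \ref{lem:aux2} to $H$ in each chart. Up to $O_v(1)$, we have $\lambda_v(V,P_n)\leq\mu\lambda_v(H,Q_n)$ and
\[\min\{\lambda_v(V,P_n),\ \lambda_v(\Sing(H),Q_n)\}\leq\lambda_v(V',P_n).\]
Therefore
\[\big(\lambda_v(V,P_n)-\mu s\big)^+\leq\mu\sum_Rv(R(Q_n))^++\mu C_H\,\lambda_v(V',P_n)+O_v(1),\]
where the sum has one term for each chart. Sum over $v$, and use \eqref{eq:Liou}, \eqref{eq:back} and \eqref{eq:ind}. The result is at most
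\[C\mu M^{\theta-1}h(P_n)+o(h(P_n))\leq CM^{-\theta}h(P_n)+o(h(P_n)).\]
Taking $M$ large and $b=\mu s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $\epsilon$ and $b$ be as in Theorem \ref{thm:mult}. For $n\gg0$ and any finite set $S$ of places,
\[\sum_{v\in S}\lambda_v(V,P_n)\leq b\cdot\#S+\epsilon\,h(P_n).\]
For (1), take $S=\{v\}$. For (2) and (3), take the sets counted in Proposition \ref{prop:count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Discard the coordinates on which $R$ does not depend. Let $V_0$ and $V_\infty$ be the zero and polar divisors of $R$. Then
\[v(R(P_n))^+=\lambda_v(V_0,P_n)-\lambda_v(V_0\cap V_\infty,P_n)+O_v(1).\]
Sum over the finite places of $k(t)$, and apply Theorem \ref{thm:approx}(1) to $V_0$ at infinity and Theorem \ref{thm:approx}(2) to $V_0\cap V_\infty$. This gives $\deg(f_n)=h_{V_0}(P_n)+o(h(P_n))$. Moreover
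\[h_{V_0}(P_n)=\sum_i\deg_{z_i}(R)\,\hat{h}_{\phi_i}(a_i)\,d_i^n+O(1)\geq h(P_n)-O(1).\]
This proves the statement for $f_n$. Applying it to $1/R$ gives the statement for $g_n$.
\end{proof}

\end{document}
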